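\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,typearea,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title[Orbit equivalence and flow equivalence for continuous maps]{Orbit equivalence and flow equivalence for arbitrary continuous maps and equivalence of their groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Continuous orbit equivalence, flow equivalence, shift equivalence, Deaconu--Renault groupoids, diagonal-preserving isomorphisms.}

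\begin{document}

\begin{abstract}
We describe all continuous orbit equivalences between continuous self-maps of compact Hausdorff spaces, with no assumption of expansiveness, openness, transitivity or freeness. Such an equivalence need not give a flow equivalence of the natural extensions. We prove that there are exactly two obstructions: a change of the map on a clopen set where it is eventually of finite order, and a reversal of time along an attracting partial homeomorphism. Once these are removed, the equivalence induces a shift equivalence of towers, and hence a flow equivalence. The theorem of Carlsen, Eilers, Ortega and Restorff on shifts of finite type is a special case.

We also prove that the groupoids of two local homeomorphisms of compact metric spaces, of any dimension, are equivalent if and only if the suspension semiflows are shift equivalent after a flip and a change of roof. As applications, we characterise diagonal-preserving Morita equivalence of the corresponding $C^*$-algebras, and determine it for non-invertible covering endomorphisms of tori without the eigenvalue $1$.
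\end{abstract}

\maketitle

\section{Introduction}

Matsumoto and Matui discovered in \cite{MM} that continuous orbit equivalence of irreducible one-sided shifts of finite type forces the two-sided shifts to be flow equivalent. Carlsen, Eilers, Ortega and Restorff removed irreducibility \cite[Theorem 4.1]{CEOR}, and deduced that two shifts of finite type are flow equivalent exactly when their groupoids are equivalent \cite[Theorem 5.3]{CEOR}. Brix and Carlsen \cite{BC} then obtained the first of these results for sofic shifts with effective groupoids, and for general shift spaces when the orbit equivalence is assumed to be positive and stabiliser-preserving.

Both relations make sense for any continuous map of a compact space, with the natural extension in place of the two-sided shift. For topologically free homeomorphisms, Boyle and Tomiyama \cite{BT} showed that continuous orbit equivalence is conjugacy up to inverting the map on a clopen invariant set. Carlsen, Ruiz, Sims and Tomforde \cite{CRST} extended this to all homeomorphisms of compact metric spaces with isomorphic groupoids. They also translated isomorphism of the groupoids of local homeomorphisms into stabiliser-preserving orbit equivalence. These results do not say what an orbit equivalence does to the flow of a general map, in which invertible, non-invertible and periodic parts may be attached to one another.

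In the present paper we answer this question with no hypothesis on the maps or on the cocycles (Theorem~\ref{main}). We introduce two ways of changing a map on a clopen forward invariant set. A \emph{twist} takes place on a set where the map is eventually of finite order. A \emph{reversal} replaces an attracting partial homeomorphism by its inverse. We prove that a homeomorphism is a continuous orbit equivalence if and only if, after a twist of each map and one reversal, it induces a shift equivalence between towers over the two systems. The natural extensions of the modified maps are then flow equivalent.

Neither move can be omitted (Examples~\ref{ex:flip}--\ref{ex:twist}). In particular, there are surjective local homeomorphisms of the Cantor set without periodic points whose groupoids are isomorphic, although the suspensions of their natural extensions are not even homeomorphic. As corollaries, we determine which topologically free maps have the property that all their orbit equivalences induce shift equivalences of towers (Corollary~\ref{cor:sharp}), and we recover \cite[Theorem 4.1]{CEOR} (Corollary~\ref{cor:exp}).

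We also extend the groupoid classification of \cite{CEOR} to all local homeomorphisms of compact metric spaces (Theorem~\ref{morita}). Here flow equivalence has to be replaced by shift equivalence of suspension semiflows, and a flip has to be allowed. The spaces may have any dimension, so the reduction to full clopen subsets used in \cite{CEOR} is not available. As applications, we characterise diagonal-preserving Morita equivalence of the associated $C^*$-algebras (Corollary~\ref{cor:cstar}), and compute this relation for endomorphisms of tori (Corollary~\ref{cor:tori}).

\section{Definitions and notation}

In this section we fix notation and define the equivalence relations, moves and groupoids that we use. We write $\NN$ for the positive and $\NN_0$ for the non-negative integers.

\subsection{Systems and traps}

A \emph{system} $(X,T)$ is a compact Hausdorff space $X$ with a continuous map $T:X\to X$, not necessarily surjective. Two points $x,y$ are in the same \emph{orbit} if $T^mx=T^ny$ for some $m,n\in\NN_0$. A \emph{cycle} is the set of iterates of a periodic point. For a function $c$ on $X$ we put $c_n(x):=\sum_{i=0}^{n-1}c(T^ix)$. When a second map $S$ is present, primed functions such as $c'$ are summed along $S$.

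A \emph{trap} is a clopen, possibly empty, set $L$ with $T(L)\subseteq L$. Its \emph{basin} $\bigcup_nT^{-n}(L)$ is an open union of orbits, and every compact subset of the basin lies in one of the traps $T^{-n}(L)$. The trap is \emph{periodic} if $T^m=T^n$ on $L$ for some $m\ne n$. A topologically free map, that is, one for which the sets $\{x:T^mx=T^nx\}$ with $m\ne n$ have empty interior, has no non-empty periodic trap.

\subsection{Continuous orbit equivalence}

For continuous maps $p,q$ from a compact space $Z$ to $X$, write $p\approx_Tq$ if there are continuous $k,l:Z\to\NN_0$ with $T^{k(z)}p(z)=T^{l(z)}q(z)$ for all $z$. This is an equivalence relation. As in \cite{Mat}, a homeomorphism $h:(X,T)\to(Y,S)$ is a \emph{continuous orbit equivalence} if $hT\approx_Sh$ and $h^{-1}S\approx_Th^{-1}$. In that case $p\approx_Tq$ if and only if $hp\approx_Shq$, so continuous orbit equivalences are closed under composition.

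\subsection{Flow equivalence and shift equivalence}

For a continuous \emph{roof} $a:X\to(0,\infty)$, the \emph{suspension} $\Sigma_aX$ is the quotient of $X\times[0,\infty)$ by the relation $(x,t+a(x))\sim(Tx,t)$. It is a compact Hausdorff space, and translation of $t$ defines a semiflow on it. Writing $[x,t]$ for the class of $(x,t)$, we have
\begin{equation}\label{eq:susp}
[x,s]=[y,t]\iff T^mx=T^ny\text{ and }s-a_m(x)=t-a_n(y)\ge0\text{ for some }m,n.
\end{equation}
If $a$ takes values in $\NN$, the \emph{tower} $X^a$ is the system $\{[x,n]:x\in X,\ n\in\NN_0\}$ with the time-one map.

The \emph{natural extension} of $(X,T)$ is $\X:=\{(x_n)_{n\in\ZZ}:Tx_n=x_{n+1}\}$ with the shift homeomorphism. We call $\X$ and $\Y$ \emph{flow equivalent} if some homeomorphism $\Sigma_1\X\to\Sigma_1\Y$ carries flow lines onto flow lines and preserves their direction. The inverse limit of the semiflow $\Sigma_aX$ is the suspension of $\X$ with roof $a(x_0)$, and the natural extension of $X^a$ is the corresponding tower over $\X$. Changing the roof or passing to a tower does not affect the flow equivalence class (cf.~\cite{PS}).

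Let $(Z,\Phi)$ and $(Z',\Psi)$ be two systems, or two semiflows on compact Hausdorff spaces, with time-$t$ maps $\Phi^t$ and $\Psi^t$. Following Williams \cite{Wil}, a continuous equivariant map $u:Z\to Z'$ is a \emph{shift equivalence} if there are $m\ge0$ and a continuous equivariant $v:Z'\to Z$ with $vu=\Phi^m$ and $uv=\Psi^m$. A shift equivalence induces a conjugacy of the inverse limits. Hence $\X$ and $\Y$ are flow equivalent whenever $(X,T)$ and $(Y,S)$ have shift equivalent towers or suspensions.

\begin{lemma}\label{lem:se}
Let $u:Z\to Z'$ be continuous and equivariant. Suppose there is an $M$ such that $u(z_1)=u(z_2)$ implies $\Phi^Mz_1=\Phi^Mz_2$, and such that $\Psi^M(Z')\subseteq u(Z)$. Then $u$ is a shift equivalence.
\end{lemma}

\begin{proof}
Since $u:Z\to u(Z)$ is a quotient map, $\Phi^M=v_0u$ for a continuous equivariant $v_0:u(Z)\to Z$. Take $v=v_0\Psi^M$ and $m=2M$.
\end{proof}

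\subsection{Twists and reversals}

A continuous map $T':X\to X$ is a \emph{twist} of $T$ if the two maps agree outside a set that is a periodic trap for both, and $\id:(X,T)\to(X,T')$ is a continuous orbit equivalence.

Let $A$ be a compact space and $\theta:D\to R$ a homeomorphism between clopen subsets of $A$. We let $\theta_+,\theta_-:A\to A$ be the extensions of $\theta$ and $\theta^{-1}$ by the identity on $A\setminus D$ and $A\setminus R$ respectively. Suppose that $A$ is a closed subset of a trap $L$, that $T|_A=\theta_+$, and that $r:L\to A$ is a continuous retraction with $r\approx_T\id_L$. The corresponding \emph{reversal of $T$ on $L$} is
\[
T'x:=\begin{cases}\theta_-(r(x))&\text{if }x\in L,\\ Tx&\text{if }x\notin L.\end{cases}
\]

The identity is a continuous orbit equivalence between $T$ and $T'$. Indeed, $T'\approx_T\id$ is clear. For large $M$ we have $T^Mx=\theta_+^{k(x)}r(x)$ on $L$ with $k$ continuous; in particular $T^M(L)\subseteq A$. Since $T'r=T'$ and $\theta_+\approx_{T'}\id_A$, we get $\id\approx_{T'}T^M\approx_{T'}T^{M+1}\approx_{T'}T$ on $L$.

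If $T$ restricts to a homeomorphism $\theta$ of $A=T^M(L)$, we may take $D=R=A$ and $r=\theta^{-M}T^M$. We call this reversal a \emph{flip}. When $L=A$, it just replaces $T$ by its inverse on $A$.

\subsection{The groupoid of a system}

A \emph{root} for $T$ is a trap $P$ such that $T$ fixes every point of $P\cap T(X)$. A root is a periodic trap. Given a root, we put $w:=1_{X\setminus P}$ and
\[
\G_{T,P}:=\{(x,w_m(x)-w_n(y),y):m,n\in\NN_0,\ T^mx=T^ny\}.
\]
This is a groupoid with unit space $X$ and product $(x,d,y)(y,d',z)=(x,d+d',z)$. It is a subgroupoid of the \emph{Deaconu--Renault groupoid} $\G_T:=\G_{T,\emptyset}$. Over an orbit that misses $P$ the two agree, and the isotropy groups are infinite cyclic if the orbit contains a cycle and trivial otherwise. Over an orbit that meets $P$, any two points are joined by exactly one arrow of $\G_{T,P}$.

We say that $\gamma=(x,d,y)$ \emph{joins} $x$ to $y$ and has \emph{degree} $\deg\gamma=d$, and that a pair $(m,n)$ as above \emph{represents} $\gamma$. The \emph{length} $|\gamma|$ is the least value of $m+n$. Length is subadditive, and $\gamma$ is a product of $|\gamma|$ arrows $\tau(z)^{\pm1}$, where $\tau(z):=(z,w(z),Tz)$. By treating the two kinds of orbit separately, one obtains the following.
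\begin{enumerate}
\item[(G1)] We have $|d|\le|\gamma|$, and $T^{j+d}x=T^jy$ for all $j>2|\gamma|$.
\item[(G2)] Every pair $(m,n)$ with $m-n=d$ and $T^mx=T^ny$ represents $\gamma$.
\item[(G3)] If $d\ge0$, then $w_d(x)=d$.
\end{enumerate}

A \emph{continuous family} is a map from a compact space to $\G_{T,P}$ whose three coordinates are continuous and whose values have bounded length. By (G1) and (G2), it can be represented by continuous exponents. Let $S$ be a second map of $X$, with root $P'$. A \emph{morphism} $\phi:\G_{T,P}\to\G_{S,P'}$ is a homomorphism that fixes the units and takes continuous families to continuous families. Its \emph{cocycle} is $c(x):=\deg\phi(\tau(x))$, and
\begin{equation}\label{eq:mor}
\phi(\gamma)=(x,c_m(x)-c_n(y),y)\quad\text{if $(m,n)$ represents $\gamma=(x,d,y)$.}
\end{equation}
There is a $K$ with $|\phi(\gamma)|\le K|\gamma|$ for all $\gamma$. Conversely, if $x\mapsto(x,c(x),Tx)$ is a continuous family in $\G_{S,P'}$ and $c$ vanishes on $T(P)$, then \eqref{eq:mor} defines a morphism. Thus $\id:(X,T)\to(X,S)$ is a continuous orbit equivalence if and only if there are morphisms $\G_T\to\G_S$ and $\G_S\to\G_T$. They need not be mutually inverse.

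\section{A sufficient condition for flow equivalence}

We call a homeomorphism $h:(X,T)\to(Y,S)$ \emph{oriented} if there are $a\in C(X,\NN)$, $N\in\NN$ and $\beta\in C(X,\NN_0)$ such that
\[
u[x,n]:=[h(x),\beta(x)+n]
\]
defines a shift equivalence $u:X^a\to Y^N$. In this section we give a criterion for this property. It is a version for arbitrary maps of \cite[Proposition 3.2]{CEOR}, from which we take the idea of correcting $h$ by a continuous number of iterations.

\begin{lemma}\label{lem:or}
If $h$ is oriented, then $h$ is a continuous orbit equivalence, and $\X$ and $\Y$ are flow equivalent.
\end{lemma}

\begin{proof}
The second assertion was noted in Section 2.3. Equivariant maps preserve $\approx$, and $p\approx q$ in a system if and only if $[p,0]\approx[q,0]$ in a tower over it. As functions of $x$, we have $[hTx,0]\approx u[Tx,0]\approx u[x,0]\approx[hx,0]$, so $hT\approx_Sh$. With $v$ as in the definition of shift equivalence, $[h^{-1}y,0]\approx vu[h^{-1}y,0]\approx v[y,0]$. Since $v[Sy,0]\approx v[y,0]$, we get $h^{-1}S\approx_Th^{-1}$.
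\end{proof}

\begin{proposition}\label{prop:pos}
Let $T$ and $S$ be continuous maps of a compact Hausdorff space $X$, and let $\phi:\G_T\to\G_S$ be a morphism with cocycle $c$. Suppose that
\begin{enumerate}
\item $c_N\ge1$ on $X$ for some $N\in\NN$, and
\item the arrows $(x,1,Sx)$, $x\in X$, are images under $\phi$ of arrows of bounded length.
\end{enumerate}
Then $\id:(X,T)\to(X,S)$ is oriented.
\end{proposition}

\begin{proof}
Write $Y$ for $X$ with the map $S$. Choose $J\ge\max|c|$ with $S^{J+c(x)}x=S^JTx$ for all $x$. Put $a:=c_N$, and let $\beta$ be $\sum_{i<N}c_i$ plus an integer so large that $\beta\ge NJ$. Then $a=Nc+\beta\circ T-\beta$, so in $Y^N$ we have
\[
[x,\beta(x)+a(x)]=[x,Nc(x)+\beta(Tx)]=[Tx,\beta(Tx)].
\]
Hence $u[x,n]=[x,\beta(x)+n]$ is a well-defined continuous equivariant map $X^a\to Y^N$. Its image contains $[x,n]$ whenever $n\ge\max\beta$.

Suppose $u[x,i]=u[y,j]$ with $0\le i,j<\max a$. By \eqref{eq:susp} there is an arrow $(x,d,y)\in\G_S$ of bounded length with $Nd=\beta(x)+i-\beta(y)-j$. By (2) there are bounded $m,n$ with $T^mx=T^ny$ and $c_m(x)-c_n(y)=d$. Then
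\[
a_m(x)-a_n(y)=Nd-\beta(x)+\beta(y)=i-j,
\]
so $[x,i+M]=[y,j+M]$ for all $M\ge a_m(x)$. The bounds do not depend on the points, and Lemma~\ref{lem:se} applies.
\end{proof}

\section{Orbit equivalence and flow equivalence for general systems}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $(X,T)$ and $(Y,S)$ be systems. A homeomorphism $h:X\to Y$ is a continuous orbit equivalence if and only if there are a twist $T_1$ of $T$, a reversal $T_2$ of $T_1$, and a twist $S_1$ of $S$ such that $h:(X,T_2)\to(Y,S_1)$ is oriented. The natural extensions of $T_2$ and $S_1$ are then flow equivalent.

The maps can be chosen so that $S_1=S$ unless $T_2$ has a non-empty periodic trap. If neither $T$ nor $S$ has a non-empty periodic trap, then $T_1=T$, $S_1=S$, and $T_2$ can be chosen to be a flip.
\end{theorem}

The proof has two parts. In Proposition~\ref{prop:twist} we use twists to turn an orbit equivalence into an isomorphism of groupoids. Roots are needed here because an orbit equivalence need not preserve eventual periodicity (Example~\ref{ex:rev}). In Proposition~\ref{prop:rev} we find the set on which such an isomorphism reverses time, and show that Proposition~\ref{prop:pos} applies after a reversal there. We then prove the theorem, and end with examples and special cases.

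\subsection{From orbit equivalence to isomorphism of groupoids}

\begin{proposition}\label{prop:twist}
Suppose $\id:(X,T)\to(X,S)$ is a continuous orbit equivalence. Then there are twists $T_1$ of $T$ and $S_1$ of $S$, with roots $P$ and $P'$, and mutually inverse morphisms between $\G_{T_1,P}$ and $\G_{S_1,P'}$. If $P'=\emptyset$, then $S_1=S$.
\end{proposition}

\begin{proof}
Choose morphisms $\phi:\G_T\to\G_S$ and $\psi:\G_S\to\G_T$, with cocycles $c$ and $c'$, and let $K\in\NN$ be such that both multiply lengths by at most $K$. The maps $T$ and $S$ have the same orbits. Call an orbit \emph{regular} if $\phi$ and $\psi$ are mutually inverse on its isotropy groups, and \emph{singular} otherwise. It suffices to check this at one point of the orbit. Let $B$ be the union of the singular orbits that contain a $T$-cycle, and $B'$ the union of those that contain an $S$-cycle. Every singular orbit lies in $B\cup B'$.

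We first show that $B$ is the basin of a periodic trap. Define a continuous function $e$ by $\psi\phi(x,1,Tx)=(x,1+e(x),Tx)$. The arrow $(x,e(x),x)$ has length at most $K^2+1$. So with $Q:=(K^2+1)!$ we have $T^{2Q}x=T^Qx$ whenever $e(x)\ne0$. An orbit containing a $T$-cycle is regular if and only if $e$ has sum zero over that cycle, because a surjection from a cyclic group onto $\ZZ$ is bijective. The clopen set
\[
E:=\{x:e(x)\ne0,\ e_Q(T^Qx)\ne0\}
\]
therefore lies in $B$ and meets every $T$-cycle in $B$. Each of its points returns to it at a time in $[Q,2Q)$. Hence $F:=\bigcup_{n<2Q}T^{-n}(E)$ is a periodic trap with basin $B$.

The set $\Gamma=T^{3Q}(F)$ of $T$-periodic points in $B$ is compact, and $T^Q=\id$ on it. The map $\pi:B\to\Gamma$ given by $\pi(x):=\lim_jT^{jQ}x$ is locally a power of $T$. By symmetry we obtain $F'$, $\Gamma'$ and $\pi':B'\to\Gamma'$ for $S$.

Next we single out the singular orbits in which the two cycles are close. Let $\Gamma_0$ be the union of the $T$-cycles in $\Gamma$ that meet $S^{-K^2Q}(F')$. It is clopen in $\Gamma$. The set $B_0:=\pi^{-1}(\Gamma_0)\subseteq B\cap B'$ is a union of orbits and is clopen in $B$. It is also clopen in $B'$, since it is open in $X$ and is the preimage under $\pi'$ of the compact set $\bigcup_{i<Q}S^i\pi'(\Gamma_0)$. We have
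\begin{equation}\label{eq:zero}
c_Q=0\text{ on }\Gamma\setminus B_0,\qquad c'_Q=0\text{ on }\Gamma'\setminus B_0.
\end{equation}
Indeed, if $x\in\Gamma$ and $c_Q(x)\ne0$, then $\phi(x,Q,x)$ is a non-trivial isotropy arrow of length at most $KQ$, so $S^{KQ}x\in\Gamma'$ and $x\in\Gamma_0$. If $y\in\Gamma'$ and $c'_Q(y)\ne0$, then in the same way $x:=T^{KQ}y\in\Gamma$. As $|\phi(y,KQ,x)|\le K^2Q$, we get $S^{K^2Q}x\in\Gamma'$, so $y\in B_0$.

We now construct the twists. For $x\in\Gamma\setminus B_0$ put $\mu(x):=\max_{0\le n<Q}c_n(x)$ and $\rho(x):=S^{2K+1+\mu(x)}x$. By \eqref{eq:zero} we have $\mu(x)=c(x)+\mu(Tx)$, so $\rho(Tx)=\rho(x)$ by (G1). Define $\zeta:B\to B$ by
\[
\zeta:=S\pi'\text{ on }B_0,\qquad \zeta:=\rho\pi\text{ on }B\setminus B_0.
\]
This map is locally a composition of copies of $T$ and $S$, and its image is compact. On $B_0$ we have $\zeta^j=S^j\pi'=\pi'S^j$ for $j\ge1$. On $B\setminus B_0$ we have $\zeta T=\zeta=\zeta^2$.

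Choose $n$ so that $F_1:=T^{-n}(F)$ contains $\zeta(B)$. Let $T_1$ equal $\zeta$ on $T^{-1}(F_1)$ and $T$ elsewhere. The identities just listed show that $T^{-1}(F_1)$ is a periodic trap for $T_1$, that $T_1\approx_T\id$, and that $T\approx_{T_1}\id$. So $T_1$ is a twist of $T$. Since $T_1(X)\cap F_1\subseteq\zeta(B)$, the set $P:=F_1\setminus B_0$ is a root for $T_1$.

Define $\rho'$ on $\Gamma'\setminus B_0$ symmetrically, and choose $n$ so that $P':=S^{-n}(F')\setminus B_0$ contains its image. Let $S_1$ equal $\rho'\pi'$ on $S^{-1}(P')$ and $S$ elsewhere. Then $S_1$ is a twist of $S$ with root $P'$.

It remains to construct the morphisms. Between the groupoids of a map and of a twist of it, there are morphisms in both directions with cocycle $1$ outside the trap. Composing these with $\phi$ and $\psi$ gives morphisms between $\G_{T_1}$ and $\G_{S_1}$ that agree with $\phi$ and $\psi$ over regular orbits.

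The clopen set $O:=F_1\cap S^{-1}(F_1)\cap B_0$ contains $\Gamma'\cap B_0$. On $O$ we have $T_1S_1=T_1^2$, and $S_1^{jQ}T_1=S_1^{jQ+1}$ for large $j$. We may therefore redefine both cocycles to be $1$ on $O$. Since $T_1=S_1$ on $\Gamma'\cap B_0$, the morphisms are now mutually inverse on the isotropy groups over $B_0$ too.

Over the remaining orbits, those in $(B\cup B')\setminus B_0$, both $\G_{T_1,P}$ and $\G_{S_1,P'}$ have trivial isotropy. Compose our morphism $\G_{T_1}\to\G_{S_1}$ with the morphism $\G_{S_1}\to\G_{S_1,P'}$ that has cocycle $1_{X\setminus P'}$. By the triviality of the isotropy, the cocycle of the composite vanishes on $T_1(P)$, so it defines a morphism $\phi_1:\G_{T_1,P}\to\G_{S_1,P'}$. Define $\psi_1$ likewise. These are mutually inverse on every isotropy group. Thus $\phi_1$ is bijective, and
\[
\phi_1^{-1}(\gamma)=\psi_1\bigl(\gamma\cdot\phi_1\psi_1(\gamma)^{-1}\bigr)\,\psi_1(\gamma).
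\]
This formula shows that $\phi_1^{-1}$ is a morphism.
\end{proof}

\subsection{From isomorphism of groupoids to flow equivalence}

\begin{proposition}\label{prop:rev}
Let $T$ and $S$ be continuous maps of a compact Hausdorff space $X$, with roots $P$ and $P'$. Let $\phi:\G_{T,P}\to\G_{S,P'}$ and $\psi=\phi^{-1}$ be morphisms. Then there is a reversal $T'$ of $T$ such that $\id:(X,T')\to(X,S)$ is oriented. If $P=P'=\emptyset$, then $T'$ is a flip. If $P'\ne\emptyset$, then $T'$ has a non-empty periodic trap.
\end{proposition}

The proof occupies this subsection. Claims~\ref{cl:trap} and~\ref{cl:basin} produce the trap $L$, Claims~\ref{cl:inj} and~\ref{cl:A} produce the partial homeomorphism, and Claim~\ref{cl:or} verifies the hypotheses of Proposition~\ref{prop:pos}.

The geometric idea is that a forward $T$-orbit is a quasi-geodesic in a tree formed by the arrows of $S$. Such a path first climbs and then descends. The first claim is accordingly a form of the Morse lemma for trees. For the large-scale geometry of groupoids in general, see \cite{Nek}.

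Let $c$ and $c'$ be the cocycles of $\phi$ and $\psi$, and put $w=1_{X\setminus P}$ and $w'=1_{X\setminus P'}$. Choose $K\in\NN$ such that $\phi$ and $\psi$ multiply lengths by at most $K$, and put $J:=2K+1$. If $\mu\ge\max_{0\le i\le n}c_i(x)$ is an integer, then by (G1) the points $S^{J+\mu-c_i(x)}T^ix$, $0\le i\le n$, coincide. Thus
\begin{equation}\label{eq:meet}
S^{J+\mu}x=S^{J+\mu-c_n(x)}T^nx.
\end{equation}
By (G2) this bounds the length of $\phi(x,w_n(x),T^nx)$. Applying $\psi$, we get
\begin{equation}\label{eq:key}
w_n(x)\le K\bigl(2J+2\mu-c_n(x)\bigr).
\end{equation}

\begin{claim}\label{cl:trap}
There are a trap $L\supseteq P$ for $T$ and $N,C\in\NN$ such that, for all $n$,
\[
c_n(x)\le C-w_n(x)/N\ \text{ if }x\in L,\qquad c_n(x)\ge n/N-C\ \text{ if }T^nx\notin L.
\]
\end{claim}

\begin{proof}
Suppose $T^\ell x\notin P$, and write $H_i=c_i(x)$ for $0\le i\le\ell$. Consecutive terms differ by at most $K$, and \eqref{eq:key} gives
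\begin{equation}\label{eq:H}
j-i\le K\bigl(2J+2\max\nolimits_{[i,j]}H-H_i-H_j\bigr)\quad\text{for }i\le j.
\end{equation}
Put $C_0:=K+K^2(2J+2K)$. We claim that $H_j\ge\min(H_p,H_q)-C_0$ whenever $p\le j\le q$. Suppose $H_j<m:=\min(H_p,H_q)$, and consider the maximal interval around $j$ on which $H<m$. At its endpoints $H\ge m-K$. By \eqref{eq:H} its length is at most $K(2J+2K)$, so $H_j\ge m-C_0$.

Let $H$ attain its maximum at $t$. By what we just proved, $\max_{[i,j]}H\le H_j+C_0$ if $j\le t$, and $\max_{[i,j]}H\le H_i+C_0$ if $i\ge t$. With $N:=K(2J+2C_0)+1$, it follows from \eqref{eq:H} that $H_{i+N}>H_i$ if $i+N\le t$, and that $H_{i+N}<H_i$ if $t\le i\le\ell-N$. In particular $H_N\le0$ forces $t<N$. Taking $\ell=m+N$, we conclude that
\[
c_N(x)\le0,\quad m\ge N,\quad T^{m+N}x\notin P\quad\implies\quad c_N(T^mx)<0.
\]

Hence the clopen set $V:=\{c_N\le0\}\cup T^{-N}(P)$ satisfies $T^N(V)\subseteq V$, and $L:=\bigcup_{m\le N}T^{-m}(V)$ is a trap containing $P$. Outside $L$ we have $c_N\ge1$. For $x\in L$ we have $c_N(T^mx)\le-1$ whenever $m\ge2N$ and $T^{m+N}x\notin P$. Since $c$ vanishes on $T(P)$, both estimates follow by cutting the sums into blocks of length $N$ and boundedly many further non-zero terms.
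\end{proof}

By symmetry there is a corresponding trap $L'\supseteq P'$ for $S$ and $c'$. After enlarging $N$ and $C$, we may use the same constants for both.

\begin{claim}\label{cl:basin}
The traps $L$ and $L'$ have the same basin $U$.
\end{claim}

\begin{proof}
Suppose $x$ lies in the basin of $L$ but not in that of $L'$. Then $c'_i(x)\le c'_n(x)+C$ for $i\le n$. By the symmetric version of \eqref{eq:meet} and by (G2), the arrow $\psi(x,n,S^nx)$ is represented by $(p,q)$, where $q=J+C$ and $p=q+c'_n(x)$. Applying $\phi$ gives
\[
n=c_p(x)-c_q(S^nx)\le\sup_ic_i(x)+K(J+C)<\infty
\]
for every $n$, which is absurd. The other inclusion is symmetric.
\end{proof}

\begin{claim}\label{cl:inj}
There is an $M\in\NN$ such that if $x,y\in T^M(L)$ and $(x,0,y)\in\G_{T,P}$, then $x=y$.
\end{claim}

\begin{proof}
First let $x,y\in L$ and $(x,0,y)\in\G_{T,P}$. Represent this arrow by a pair $(n,n)$, and assume by symmetry that $c_n(y)\le c_n(x)$. As $i$ runs from $0$ to $n$, the numbers $c_{n-i}(T^iy)$ move in steps of at most $K$ from $c_n(y)\le c_n(x)$ to $0\ge c_n(x)-C$. So for some $i$, the number $d:=c_n(x)-c_{n-i}(T^iy)$ satisfies $|d|\le C+K$.

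The arrow $\gamma:=(x,w_i(y),T^iy)$ is represented by $(n,n-i)$, so $\phi(\gamma)=(x,d,T^iy)$. Apply \eqref{eq:meet} to $x$ and $n$ with $\mu=C+|d|+d$, and to $T^iy$ and $n-i$ with $\mu=C+|d|$. The right-hand sides agree, so
\[
S^{J+C+|d|+d}x=S^{J+C+|d|}T^iy.
\]
By (G2) this bounds $|\phi(\gamma)|$. Hence $|\gamma|\le C_1$ for an integer $C_1$ independent of $x$ and $y$, and so $w_i(y)\le C_1$. The arrow $(y,w_i(y),T^iy)$ has length at most $w_i(y)+1$. Thus $|(x,0,y)|\le2C_1+1$, and (G1) gives $T^Mx=T^My$ for $M:=4C_1+3$.

Now let $x=T^Mx_0$ and $y=T^My_0$ with $x_0,y_0\in L$, and suppose $(x,0,y)\in\G_{T,P}$. If one of $x,y$ lies in $P$, then both do, and both equal the fixed point in their orbit. Otherwise $w_M(x_0)=w_M(y_0)=M$, so $(x_0,0,y_0)\in\G_{T,P}$, and the first part gives $x=y$.
\end{proof}

\begin{claim}\label{cl:A}
There is a closed set $A\subseteq T^M(L)$ with the following properties.
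\begin{enumerate}
\item $T(A)\subseteq A$, and $T^{M_1}(L)\subseteq A$ for some $M_1$.
\item $T$ maps $D:=A\setminus P$ homeomorphically onto a clopen subset $R$ of $A$.
\item An orbit meets $A\setminus R$ if and only if it meets $P'$.
\item If $P=P'=\emptyset$, then $A=D=R=T^M(L)$.
\end{enumerate}
\end{claim}

\begin{proof}
For $x\in U$ put $\lambda(x):=-\lim_nc'_n(x)\in\ZZ\cup\{\infty\}$. On $S^{-j}(P')$ we have $\lambda=-c'_{j+1}$. On $S^{-j}(L')$ the function $c'_n+w'_n/N$ is bounded above, uniformly in $n$. Hence $\lambda$ is well defined and continuous, and it is finite exactly on the basin of $P'$. On that basin, $\lambda(x)$ is the degree of the unique arrow of $\G_{T,P}$ joining the $S$-fixed point of the orbit to $x$. Therefore
\[
\lambda(Tx)=\lambda(x)+w(x)\quad\text{for }x\in U.
\]

Choose $M_0$ with $T^{M_0}(L')\subseteq L$, put $\Lambda:=M+M_0$, and define
\[
A:=\{x\in T^M(L):\lambda(x)\ge\Lambda\text{ or }x\in P\},\qquad R:=\{x\in A:\lambda(x)>\Lambda\}.
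\]
Since $\lambda$ is bounded below on $L$, (1) holds. The map $T$ sends $D$ into $R$, and is injective on $D$ by Claim~\ref{cl:inj}.

Let $x\in R$. Choose $n$ with $S^nx\in L'$ and $-c'_n(x)>\Lambda$, and put $z:=T^{M_0}S^nx\in L$. Then $(z,d,x)\in\G_{T,P}$, where $d=-c'_n(x)-w_{M_0}(S^nx)>M$. By (G3), the point $y:=T^{d-1}z$ lies in $T^M(L)\setminus P$, and $(Ty,0,x)\in\G_{T,P}$. Claim~\ref{cl:inj} gives $Ty=x$. As $\lambda(y)=\lambda(x)-1\ge\Lambda$, we have $y\in D$. This proves (2).

On $A\setminus R$ the function $\lambda$ is finite. Conversely, an orbit that meets $P'\subseteq U$ meets $A$, and a point of the intersection at which $\lambda$ is least lies outside $R$. This proves (3), and (4) is clear.
\end{proof}

Let $\theta:=T|_D$, so that $T|_A=\theta_+$. The formula $r(x):=\theta_-^{w_{M_1}(x)}(T^{M_1}x)$ defines a continuous retraction $r:L\to A$ with $r\approx_T\id_L$. Let $T'$ be the resulting reversal. It is a flip if $P=P'=\emptyset$. The set $r^{-1}(A\setminus R)$ is a periodic trap for $T'$, and its basin contains $P'$ by Claim~\ref{cl:A}(3). So the next claim completes the proof of Proposition~\ref{prop:rev}.

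\begin{claim}\label{cl:or}
The map $\id:(X,T')\to(X,S)$ is oriented.
\end{claim}

\begin{proof}
For $x\in L$, let $\eta(x)\in\G_{T,P}$ be the arrow joining $x$ to $r(x)$ along the path that defines $r$. That is, we take $(x,w_{M_1}(x),T^{M_1}x)$ and append $\tau(\theta^{-1}y)^{-1}$ each time $\theta_-$ is applied to a point $y\in R$. This is a continuous family, and $\eta(x)$ is a unit for $x\in A$. Define a continuous function $b:X\to\ZZ$ by
\[
b=c\text{ on }X\setminus L,\qquad b=-c\circ\theta^{-1}\text{ on }R,\qquad b=1\text{ on }A\setminus R,
\]
and $b(x)=\deg\phi(\eta(x))+b(r(x))$ for $x\in L$. A fixed power of $S$ maps the compact set $A\setminus R$ to $S$-fixed points. Hence $(x,b(x),T'x)$ is a continuous family in $\G_S$, and $b$ is the cocycle of a morphism $\phi':\G_{T'}\to\G_S$. We check the two conditions of Proposition~\ref{prop:pos}.

A forward $T'$-orbit consists of a stretch outside $L$, at most one point of $L\setminus A$, a stretch in $R$, and a stretch in $A\setminus R$; any of these may be empty. Outside $L$ the second estimate of Claim~\ref{cl:trap} applies. Along $n$ points of $R$ starting at $y$, the sum of $b$ is $-c_n(\theta^{-n}y)\ge n/N-C$. On $A\setminus R$ each term is $1$. So the sums of $b$ along $T'$ tend to infinity uniformly, which gives (1).

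Call a set of arrows of $\G_S$ \emph{liftable} if it lies in the image under $\phi'$ of a set of bounded length. This property is preserved by inverses, finite unions and finite products. We have
\begin{align*}
\phi(\tau(x))&=\phi'(x,1,T'x)&&\text{for }x\notin L,\\
\phi(\tau(x))&=\phi'(Tx,1,x)^{-1}&&\text{for }x\in D,\\
\phi(\eta(x))&=\phi'(x,0,r(x))&&\text{for }x\in L,
\end{align*}
and $\tau(x)$ is a unit for $x\in A\setminus D$. For $x\in L$, the arrow $\eta(x)^{-1}\tau(x)\eta(Tx)$ is a product of at most $2M_1+1$ arrows $\tau(y)^{\pm1}$ with $y\in A$. Hence $\phi(\tau(X))$ is liftable. Since $|\psi(x,w'(x),Sx)|\le K$, so is the set of arrows $(x,w'(x),Sx)$.

Finally, a fixed power of $T'$ maps $P'$ into $A\setminus R$. So for $x\in P'$ the arrows $(x,1,x)\in\G_{T'}$ have bounded length, and $\phi'(x,1,x)=(x,1,x)$. It follows that the set of all $(x,1,Sx)$ is liftable, which is (2).
\end{proof}

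\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $T_1$, $T_2$ and $S_1$ exist. By Lemma~\ref{lem:or} and Section 2.4, $h$ is a composition of continuous orbit equivalences, and the natural extensions of $T_2$ and $S_1$ are flow equivalent.

Conversely, let $h$ be a continuous orbit equivalence, and use it to identify $Y$ with $X$. Apply Proposition~\ref{prop:twist}, and then apply Proposition~\ref{prop:rev} to $T_1$ and $S_1$. If $T_2$ has no non-empty periodic trap, then $P'=\emptyset$, so $S_1=S$. If neither $T$ nor $S$ has one, then the twists are trivial and $P=P'=\emptyset$, so $T_2$ is a flip.
\end{proof}

\subsection{Examples and special cases}

The first example shows that flips are needed, and that they cannot be replaced by reversing the flow on components of the suspension.

\begin{example}\label{ex:flip}
Let $\alpha$ be a minimal homeomorphism of a Cantor set $\Omega$. On the Cantor set $X=\Omega\times(\ZZ\cup\{\pm\infty\})\times(\NN_0\cup\{\infty\})$ define
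\[
T(\omega,m,n)=(\alpha\omega,m+1,\max(n-1,0)).
\]
Let $S$ be the flip of $T$ on $\{n=0\}$. Both maps are surjective local homeomorphisms without periodic points. They are continuously orbit equivalent, and their groupoids are isomorphic (see Section 5).

The suspension of each natural extension has four minimal sets, indexed by $(m,n)\in\{\pm\infty\}\times\{0,\infty\}$. Call two of them adjacent if they lie in the closure of a single flow line. For both maps, the four pairs that share a coordinate are adjacent. A flow line along which both $m$ and $n$ vary runs from $(-\infty,\infty)$ to $(+\infty,0)$ for $T$, but to $(-\infty,0)$ for $S$. So there are five adjacent pairs for $T$ and four for $S$. As the flow lines are the path components, the suspensions are not homeomorphic.
\end{example}

\begin{example}\label{ex:rev}
Reversals other than flips are needed. On $\ZZ\cup\{\pm\infty\}$, let $T(n)=n-\operatorname{sgn}(n)$ and $S(n)=n+1$. Then $S$ is a reversal of $T$, with $L=A=R=\NN_0\cup\{\infty\}$ and $D=A\setminus\{0\}$. The map $T$ has three cycles and $S$ has two, whereas twists, flips and flow equivalences preserve the number of cycles.
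\end{example}

\begin{example}\label{ex:twist}
Twists are needed. Let $T$ be the rotation of the closed disc by $2\pi/5$. Then $S=T^2$ is a twist of $T$, and the only reversals of these maps are the maps themselves and their inverses. The suspensions are solid tori. In terms of a longitude $\ell$ and a meridian $m$, the flow lines on the boundary have class $5\ell\pm m$ for $T^{\pm1}$ and $5\ell\pm2m$ for $S^{\pm1}$. A homeomorphism of solid tori acts by $m\mapsto\pm m$ and $\ell\mapsto\pm\ell+jm$. So $T^{\pm1}$ is not flow equivalent to $S^{\pm1}$.
\end{example}

\begin{corollary}\label{cor:sharp}
Suppose $T$ has no non-empty periodic trap. The following are equivalent.
\begin{enumerate}
\item Every continuous orbit equivalence from $(X,T)$ to any system is oriented.
\item $T$ admits no reversal on a non-empty trap.
\end{enumerate}
\end{corollary}

\begin{proof}
If (2) holds, then $T_2=T_1=T$ and $S_1=S$ in Theorem~\ref{main}, which gives (1).

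Assume (1), and let $T'$ be a reversal on $L$, with $T^M(L)\subseteq A$. Since $L\cap T^{-M}(A\setminus D)$ is a periodic trap, $D=A$. Let $a$, $N$ and $\beta$ witness that $\id:(X,T)\to(X,T')$ is oriented, and fix $n>\max\beta$. For $x\in A$ and $y=T^nx$ we have $x=T'^ny$, so in the tower over $T'$
\[
[y,\beta(y)]=[x,\beta(x)+a_n(x)]=[y,Nn+\beta(x)+a_n(x)].
\]
Thus $T'^jy=T'^ky$ with $j<n\le k$ and $k$ bounded. The point $T'^jy=\theta^{n-j}x$ lies in $R$, so it is $\theta$-periodic of bounded period, and hence so is $x$. Therefore $L$ is a periodic trap, and $L=\emptyset$.
\end{proof}

The next corollary shows how \cite[Theorem 4.1]{CEOR} is contained in Theorem~\ref{main}. Recall that one-sided shift spaces are positively expansive.

\begin{corollary}\label{cor:exp}
Continuously orbit equivalent positively expansive maps of compact metric spaces have flow equivalent natural extensions.
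\end{corollary}

\begin{proof}
A periodic trap of a positively expansive map is finite. So a twist changes the map only on a finite trap, and preserves positive expansiveness. It also preserves the flow equivalence class. To see this, take a cocycle equal to $1$ outside the trap, and adjust it at one point of each cycle in the trap so that its sum over that cycle is the length of the new cycle. Then Proposition~\ref{prop:pos} applies. It therefore suffices to show that the reversal $T_2$ in Theorem~\ref{main} is a twist of $T_1$.

Let $A_\pm$ be the compact set on which all positive powers of $\theta^{\pm1}$ are defined. The map $\theta$ is positively expansive on $A_+$. A tower over $T_2$ is shift equivalent to a positively expansive system, so two points whose $T_2$-orbits stay close enough are identified by a power of $T_2$. Hence $\theta^{-1}$ is positively expansive on $A_-$.

A compact metric space with a continuous injective positively expansive map is finite \cite{CK}. So $A_+=A_-$ is the finite set of $\theta$-periodic points. The compact set $A\setminus R$ misses $A_+$, and hence misses the domain of some $\theta^n$. Thus the $\theta$-orbits have bounded cardinality, and $L$ is a periodic trap for both $T_1$ and $T_2$.
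\end{proof}

\section{Flow equivalence for local homeomorphisms and equivalence of their groupoids}

In this section $T$ and $S$ are local homeomorphisms of compact metric spaces $X$ and $Y$. With its usual topology, $\G_T$ is a second-countable locally compact Hausdorff \'etale groupoid. The sets $\{\gamma:|\gamma|\le n\}$ are compact and open, and carry the topology inherited from $X\times\ZZ\times X$. So a set of arrows is relatively compact if and only if it has bounded length, and morphisms are continuous.

The groupoids $\G_T$ and $\G_S$ are \emph{equivalent} in the sense of \cite{MRW} if and only if there is a \emph{linking groupoid} (see \cite[Theorem 3.5]{CRST}). This is a locally compact Hausdorff \'etale groupoid $\HH$ with unit space $X\sqcup Y$, such that $\HH|_X=\G_T$, $\HH|_Y=\G_S$, and both $X$ and $Y$ meet every orbit.

Let $A$ be a clopen set that $T$ maps bijectively onto itself, and let $T'$ be the flip of $T$ on $A$. Then $T'$ is a local homeomorphism. The cocycle $1_{X\setminus A}-1_A$ defines mutually inverse morphisms between $\G_T$ and $\G_{T'}$, so these groupoids are isomorphic.

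\begin{theorem}\label{morita}
Let $T$ and $S$ be local homeomorphisms of compact metric spaces $X$ and $Y$. The following are equivalent.
\begin{enumerate}
\item $\G_T$ and $\G_S$ are equivalent.
\item There are a flip $T'$ of $T$ on a clopen, possibly empty, set that $T$ maps bijectively onto itself, and a continuous $a:X\to(0,\infty)$, such that the suspension semiflow of $T'$ with roof $a$ is shift equivalent to that of $S$ with roof $1$.
\end{enumerate}
In that case the natural extensions of $T'$ and $S$ are flow equivalent.
\end{theorem}

\begin{proof}
The last assertion follows from (2) and Section 2.3.

(1)$\implies$(2): Let $\HH$ be a linking groupoid, and put $W:=X\sqcup Y$. Choose a finite open cover $(X_i)_{i\ge1}$ of $X$ and continuous maps $\eta_i:X_i\to\HH$ with relatively compact images, such that $\eta_i(x)$ joins $x$ to a point $f_i(x)\in Y$. Do the same with $X$ and $Y$ interchanged. Choosing one index at each point gives a possibly discontinuous map $\eta:W\to\HH$ with relatively compact image, where $\eta(z)$ joins $z$ to a point $\kappa(z)$ in the other half of $W$.

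We first find the flip. Let $\tilde T$ equal $T$ on $X$ and $\kappa$ on $Y$, and let $\tilde S$ equal $\kappa$ on $X$ and $S$ on $Y$. The identity of $\G_T$ extends to an isomorphism of abstract groupoids $\G_{\tilde T}\to\HH$ that sends $(y,1,\kappa(y))$ to $\eta(y)$ for $y\in Y$. Under it, sets of bounded length correspond to relatively compact sets. The same holds for $\tilde S$. So we get mutually inverse homomorphisms between $\G_{\tilde T}$ and $\G_{\tilde S}$, for which the images of the generators are represented by bounded exponents.

Give $W$ the discrete topology, and extend $\tilde T$, $\tilde S$ and these exponents to its Stone--\v Cech compactification $\tilde W$. The identities saying that the exponents define mutually inverse homomorphisms persist by density. We are thus in the setting of Proposition~\ref{prop:rev} on $\tilde W$, with empty roots. Let $c$, $L$, $M$ and $N$ be as in its proof, and put $A:=\tilde T^M(L\cap W)\subseteq X$.

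The closure of $A$ in $\tilde W$ is $\tilde T^M(L)$, and distinct subsets of $W$ have distinct closures. So by Claim~\ref{cl:A}, $T$ maps $A$ bijectively onto itself. By Claim~\ref{cl:trap} there is a constant $C$ such that, for $x\in X$,
\begin{equation}\label{eq:dich}
c_n(x)\le C-n/N\ \text{ if }x\in A,\qquad c_n(x)\ge n/N-C\ \text{ if }T^nx\notin A.
\end{equation}

We now return to the original topology. Let $(\chi_i)_{i\ge1}$ be a partition of unity on $X$ subordinate to $(X_i)$. Put $\chi_0:=1_Y$, and let $\eta_0(y)$ be the unit at $y\in Y$. For $\gamma\in\HH$ joining $z$ to $z'$, define
\[
\delta(\gamma):=\sum_{i,j\ge0}\chi_i(z)\chi_j(z')\deg\bigl(\eta_i(z)^{-1}\gamma\,\eta_j(z')\bigr).
\]
This is a continuous homomorphism $\HH\to\RR$ that extends the degree on $\G_S$. Put $b(x):=\delta(x,1,Tx)$. Then $b_n(x)-c_n(x)=\delta(\eta(x))-\delta(\eta(T^nx))$ is bounded, so the continuous function $b$ satisfies \eqref{eq:dich} with a larger $C$.

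For $n>NC$, the open set $O:=\{b_n<n/N-C\}$ contains the closure $\overline A$ of $A$ in $X$, and $T^n(O)\subseteq A$. Hence $\overline A=T^n(\overline A)\subseteq T^n(O)\subseteq A$. Since $T$ is open, $A$ is clopen.

Let $T'$ be the flip of $T$ on $A$, and identify $\G_{T'}$ with $\G_T$ as above. The value of $\delta$ on $(x,1,T'x)\in\G_{T'}$ is $b(x)$ for $x\notin A$ and $-b(T'x)$ for $x\in A$. By \eqref{eq:dich}, its sums along $T'$ tend to infinity uniformly. So after renaming $T'$ as $T$ and redefining $b$ accordingly, we have $a:=b_n/n>0$ for some $n$. Now $a=b+g\circ T-g$, where $g=\frac1n\sum_{i<n}b_i$. Extend $g$ by zero to $Y$, and add $g(z')-g(z)$ to $\delta(\gamma)$. Then $\delta$ still extends the degree on $\G_S$, and $\delta(x,1,Tx)=a(x)$.

For a large constant $m$, define $u:\Sigma_aX\to\Sigma_1Y$ by
\[
u[x,t]:=[f_i(x),\,t+m-\delta(\eta_i(x))]\quad\text{for }x\in X_i.
\]
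The arrows $\eta_i(x)^{-1}\eta_j(x)$ and $\eta_i(x)^{-1}(x,1,Tx)\eta_j(Tx)$ of $\G_S$ have bounded length, and $\delta$ computes their degrees. So by \eqref{eq:susp}, $u$ is well defined for large $m$. It is continuous and equivariant.

Suppose $u[x,t]=u[x',t']$ with $t,t'\le\max a$, $x\in X_i$ and $x'\in X_j$. By \eqref{eq:susp}, $f_i(x)$ is joined to $f_j(x')$ by an arrow $\xi$ of bounded length and of degree $t-t'-\delta(\eta_i(x))+\delta(\eta_j(x'))$. Then $\gamma:=\eta_i(x)\xi\eta_j(x')^{-1}\in\G_T$ has bounded length, and $\delta(\gamma)=t-t'$. So $[x,t+t_0]=[x',t'+t_0]$ for a $t_0$ independent of the points. Moreover, each $y\in Y$ is joined to some $f_i(\kappa(y))$ by an arrow of bounded length, so $[y,t]$ is in the image of $u$ for all $t$ beyond a uniform bound. By Lemma~\ref{lem:se}, $u$ is a shift equivalence.

(2)$\implies$(1): We may assume $T'=T$. Let $u:\Sigma_aX\to\Sigma_1Y$ be a shift equivalence, with $v$ and $m$ as in the definition. In a suspension, the complement of the base $\{[x,0]:x\in X\}$ is open and has continuous coordinates $(x,t)$ with $0<t<a(x)$. Every point can be moved into this set by the semiflow. So there are finite open covers $(X_i)$ of $X$ and $(Y_k)$ of $Y$, constants $s_i,s'_k\ge0$, continuous maps $f_i$, $g_k$, and bounded continuous functions $t_i,t'_k\ge0$, such that
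\[
u[x,s_i]=[f_i(x),t_i(x)]\ \text{ on }X_i,\qquad v[y,s'_k]=[g_k(y),t'_k(y)]\ \text{ on }Y_k.
\]

We show that each $f_i$ is a local homeomorphism. Where $g_kf_i$ is defined, we have $[x,s_i+s'_k+m]=[g_kf_i(x),t_i(x)+t'_k(f_i(x))]$. Moving off the base again, we see that locally $T^p=T^qg_kf_i$ with constant $p$ and $q$. So $f_i$ is locally injective, and by symmetry so is $g_k$. Let $O$ be a small open set, and let $O'\supseteq f_i(O)$ be an open set on which $T^qg_k$ is injective. Then $f_i(O)=O'\cap(T^qg_k)^{-1}(T^p(O))$, which is open.

Put $Z:=\bigsqcup_iX_i$. Let $\pi:Z\to X$ be the natural map, and let $f:Z\to Y$ and $\beta:Z\to\RR$ equal $f_i$ and $t_i-s_i$ on $X_i$. Then $u[\pi(z),s]=[f(z),s+\beta(z)]$ for $s\ge\max_is_i$. Since $uv$ is the time-$m$ map, $f(Z)$ meets every orbit of $S$. The pullback of an \'etale groupoid along a local homeomorphism whose image meets every orbit is equivalent to that groupoid. So it suffices to show that $\pi^*\G_T\cong f^*\G_S$.

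For $\gamma\in\G_T$ joining $x$ to $x'$ and represented by $(p,q)$, put $d(\gamma):=a_p(x)-a_q(x')$. By \eqref{eq:susp}, and since $a>0$, the map $d$ is a bijection from the arrows joining $x$ to $x'$ onto the set of real numbers $d$ with $[x,s+d]=[x',s]$ for all large $s$. The degree does the same for $\G_S$. The map $u$ preserves and reflects eventual coincidence of trajectories. Hence
\[
(z,\gamma,z')\mapsto\bigl(z,\,(f(z),d(\gamma)+\beta(z)-\beta(z'),f(z')),\,z'\bigr)
\]
is a bijective homomorphism $\pi^*\G_T\to f^*\G_S$. It has continuous coordinates and preserves boundedness of length, so it is continuous. Both groupoids are \'etale and it fixes the units, so it is a local homeomorphism, and thus an isomorphism.
\end{proof}

\begin{remark}
For shifts of finite type, (1) is equivalent to flow equivalence by \cite[Theorem 5.3]{CEOR}. In general neither implication holds. Example~\ref{ex:flip} shows that the flip is needed. Conversely, the one-sided and the two-sided full $2$-shift have conjugate natural extensions, but they do not satisfy (2), because a shift equivalence from a flow to a surjective semiflow is bijective.
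\end{remark}

\section{$C^*$-algebras of local homeomorphisms}

We finish by applying Theorem~\ref{morita} to $C^*$-algebras. As in \cite{CRST}, two inclusions of $C^*$-algebras $D_1\subseteq A_1$ and $D_2\subseteq A_2$ are \emph{Morita equivalent} if some $A_1$--$A_2$-imprimitivity bimodule is densely spanned by elements $\xi$ with $\langle\xi,D_1\xi\rangle_{A_2}\subseteq D_2$ and ${}_{A_1}\langle\xi D_2,\xi\rangle\subseteq D_1$. Let $\mathcal K$ denote the compact operators on $\ell^2(\NN_0)$, and $\mathcal C\subseteq\mathcal K$ the diagonal ones.

\begin{corollary}\label{cor:cstar}
Let $T$ and $S$ be local homeomorphisms of compact metric spaces $X$ and $Y$. The following are equivalent.
\begin{enumerate}
\item $C(X)\subseteq C^*_r(\G_T)$ and $C(Y)\subseteq C^*_r(\G_S)$ are Morita equivalent.
\item $T$ and $S$ satisfy condition (2) of Theorem~\ref{morita}.
\end{enumerate}
If $X$ and $Y$ are totally disconnected, then the following condition can be added.
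\begin{enumerate}
\item[(3)] There is a $*$-isomorphism $C^*_r(\G_T)\otimes\mathcal K\to C^*_r(\G_S)\otimes\mathcal K$ that maps $C(X)\otimes\mathcal C$ onto $C(Y)\otimes\mathcal C$.
\end{enumerate}
\end{corollary}

\begin{proof}
For second-countable locally compact Hausdorff \'etale groupoids with torsion-free abelian isotropy, Morita equivalence of the inclusions is the same as equivalence of the groupoids \cite[Theorem 3.5]{CRST}. If the groupoids are ample, it is also the same as diagonal-preserving stable isomorphism \cite[Corollary 3.6]{CRST}. Now apply Theorem~\ref{morita}.
\end{proof}

Two square integer matrices $A$ and $B$ are \emph{shift equivalent over $\ZZ$} if there are integer matrices $U,V$ and $m\in\NN$ with $UA=BU$, $AV=VB$, $VU=A^m$ and $UV=B^m$. In the next result the matrices need not be expanding or hyperbolic.

\begin{corollary}\label{cor:tori}
Let $A$ and $B$ be integer $d\times d$ matrices with $|\det A|,|\det B|\ge2$, neither of which has the eigenvalue $1$. Let $T$ and $S$ be the endomorphisms of $X=Y=\RR^d/\ZZ^d$ that they induce. Then $C(X)\subseteq C^*_r(\G_T)$ and $C(Y)\subseteq C^*_r(\G_S)$ are Morita equivalent if and only if $A$ and $B$ are shift equivalent over $\ZZ$.
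\end{corollary}

\begin{proof}
A shift equivalence over $\ZZ$ induces a shift equivalence of $\Sigma_1X$ and $\Sigma_1Y$, so Corollary~\ref{cor:cstar} gives one implication.

Conversely, suppose the inclusions are Morita equivalent. Since $X$ is connected and $T$ is not injective, the flip in Theorem~\ref{morita} is trivial. So there is a flow equivalence $\Sigma_1\X\to\Sigma_1\Y$.

The space $\X$ is connected, and its \v Cech cohomology group $\check H^1(\X;\ZZ)$ is the direct limit $\varinjlim(\ZZ^d,A)$ of groups of row vectors, on which the shift acts by $A$. This action has no non-zero fixed vector. By the Wang exact sequence, $\check H^1(\Sigma_1\X;\ZZ)$ is therefore infinite cyclic, generated by the projection to $\RR/\ZZ$. The same holds for $\Y$.

The flow equivalence thus lifts to a homeomorphism $\X\times\RR\to\Y\times\RR$ of the infinite cyclic covers. Since it preserves the direction of the flow, the lift intertwines the positive generators of the deck groups. Hence $\varinjlim(\ZZ^d,A)\cong\varinjlim(\ZZ^d,B)$ by an isomorphism intertwining $A$ and $B$. The existence of such an isomorphism is equivalent to shift equivalence over $\ZZ$ \cite[Section 7.5]{LM}.
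\end{proof}

\end{document}
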